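# A short proof of the Lin–Niu theorem on asymptotic unitary equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Niu determined when two unital embeddings of an AH-algebra into a simple C\*-algebra of tracial rank at most one are asymptotically unitarily equivalent. We give a short proof in the algebra of bounded continuous paths in the codomain. It needs no Basic Homotopy Lemma and no prior classification of embeddings. It applies to all separable unital nuclear domains satisfying the UCT, and to all unital simple infinite-dimensional codomains with strict comparison and uniform property Γ.

## 1. Statement and context

Unital \*-homomorphisms $\varphi,\psi:C\to A$ are *asymptotically unitarily equivalent* if there is a norm-continuous path of unitaries $(u_t)_{t\ge0}$ in $A$ with $u_t\varphi(c)u_t^*\to\psi(c)$ for all $c\in C$.

Write $T(A)$ for the tracial states, extended to matrices without normalisation, and $\rho:K_0(A)\to\operatorname{Aff}T(A)$ for the pairing. The de la Harpe–Skandalis determinant [HS] of a piecewise smooth unitary path $g$ is
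$$\Delta_\tau(g)=\frac1{2\pi i}\int\tau(g'(s)g(s)^*)\,ds .$$
It is invariant under homotopies fixing the endpoints, so it extends to continuous paths. It is additive under concatenation and under pointwise products. On loops it is the pairing of $\tau$ with $K_1(SA)\cong K_0(A)$. By additivity,
$$\Delta_\tau(gzg^*)=0\quad\text{for every constant unitary }z. \tag{1}$$

For unital embeddings $\varphi,\psi$, the mapping torus
$$Y=\{f\in C([0,1],A): f(0)=\varphi(c),\ f(1)=\psi(c)\text{ for some }c\in C\}$$
is a semisplit extension $0\to SA\xrightarrow{\iota}Y\xrightarrow{\mathrm{pr}}C\to0$, where $\mathrm{pr}(f)=c$. If $\varphi$ and $\psi$ agree on traces, then $R[f](\tau)=\Delta_\tau(f)$ defines the *rotation map* $R:K_1(Y)\to\operatorname{Aff}T(A)$, and $R\iota_*=\rho$. Consider the following conditions.

- **(i)** $[\varphi]=[\psi]$ in $KK(C,A)$.
- **(ii)** $\tau\circ\varphi=\tau\circ\psi$ for all $\tau\in T(A)$.
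- **(iii)** $\overline R_{\varphi,\psi}=0$. That is, for one (equivalently, every) splitting $\theta:K_1(C)\to K_1(Y)$ of $\mathrm{pr}_*$, there is a homomorphism $d:K_1(C)\to K_0(A)$ with $R\theta=\rho d$.

Let $\varphi^\dagger$ be the map induced on stable unitary groups modulo commutator subgroups. Let $\varphi^\ddagger$ be the analogous map for closed commutator subgroups.

**Theorem A** (Lin–Niu [LN, 4.2, 4.7, 4.8]). *Let $C$ be a unital AH-algebra and $A$ a unital simple C\*-algebra of tracial rank at most one. Unital embeddings $\varphi,\psi:C\to A$ are asymptotically unitarily equivalent if and only if (i)–(iii) hold and $\varphi^\ddagger=\psi^\ddagger$. The last condition may be omitted.*

*Suppose that $K_1(C)$ or $K_0(A)$ is finitely generated, or that $\rho$ splits over its image. Then asymptotic unitary equivalence is also equivalent to (i), (ii) and $\varphi^\dagger=\psi^\dagger$. This covers $C=C(X)$ for a finite CW complex $X$.*

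We use only two properties of the codomain. Put
$$\|a\|_\tau=\tau(a^*a)^{1/2},\qquad \|a\|_2=\sup_{\tau\in T(A)}\|a\|_\tau,\qquad d_\tau(a)=\lim_n\tau(a^{1/n})\quad(a\ge0).$$

- **(C)** *Strict comparison.* If $a,b\in A_+$ and $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$, then $a$ is Cuntz subequivalent to $b$. Equivalently, for each $\varepsilon>0$ there is $r\in\overline{bA}$ with $r^*r=(a-\varepsilon)_+$.
- **(Γ)** *Uniform property Γ* [CETWW]. For each finite $F\subset A$, $k\ge1$ and $\varepsilon>0$, there are pairwise orthogonal positive contractions $e_1,\dots,e_k\in A$ such that, for all $a\in F$, $\tau\in T(A)$ and $i$,
$$\Big\|1-\sum_j e_j\Big\|_2<\varepsilon,\qquad\|e_ia-ae_i\|_2<\varepsilon,\qquad|\tau(e_ia)-\tau(a)/k|<\varepsilon .$$

**Theorem B.** *Let $C$ be a separable unital nuclear C\*-algebra satisfying the UCT. Let $A$ be unital, simple and infinite-dimensional, with $T(A)\neq\emptyset$, and satisfying (C) and (Γ). Unital embeddings $\varphi,\psi:C\to A$ are asymptotically unitarily equivalent if and only if (i)–(iii) hold.*

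### Earlier work

The rotation obstruction is due to Kishimoto and Kumjian [KK]. Lin proved the criterion for codomains of tracial rank zero [L2], and for tracial rank one with restricted AH domains [L3].

The proof in [LN] starts from the approximate uniqueness theorem of [L4] and from existence results in [L3, L5]. It develops a Basic Homotopy Lemma and two existence theorems for almost commuting unitaries. It then corrects a sequence of approximate intertwiners repeatedly, until consecutive terms can be joined. Gong, Lin and Niu [GLN2] carry this method over to generalised tracial rank one.

Schafhauser's trace-kernel method [Sc], developed in [CGSTW, HW], gives abstract proofs of uniqueness up to *approximate* unitary equivalence. One of its ingredients, $KK$-uniqueness, was recently proved in general by Szabó [Sz]. That method works with sequences and does not supply a continuous path in $A$. I know of no earlier proof of Theorem A that avoids the homotopy lemmas.

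### What is new

The contribution is the proof, together with the generality of Theorem B. We borrow Schafhauser's outline but use paths in place of sequences. There are three steps.

1. A convexity argument transfers solutions of equations from finite von Neumann algebras to continuous paths in $A$, modulo tracially null paths (§3).
2. Conditions (i) and (iii) force the remaining $KK$-class to vanish (§4).
3. The auxiliary summand in the Dadarlat–Eilers theorem embeds directly among the tracially null paths (§§5–6).

No result of [LN, L2–L5] is used. Nor do we use Bott maps of almost commuting unitaries, K-theory with coefficients, or an inductive limit decomposition of $C$. We also do without three tools of the abstract approach: complemented partitions of unity, the Elliott–Kucerovsky absorption theorem, and the theorem of [Sz].

Step 1 is modelled on the local-to-global arguments of [CETWW], which also combine property Γ with convexity in the trace simplex. The use of pure states in step 3 is inspired by [EK] and [MS], and the use of local units by [KR].

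## 2. Quoted results

Besides textbook operator algebra theory and $KK$-theory [Bl], Theorem B uses three results.

**Hyperfiniteness** [Co]. If $C$ is separable and nuclear and $\mu\in T(C)$, then $\pi_\mu(C)''$ is hyperfinite. For AH-algebras this is elementary.

**The UCT** [RS]. For $C$ as in Theorem B and σ-unital $D$, the map
$$KK(C,D)\to\operatorname{Hom}(K_*(C),K_*(D))$$
is onto, with kernel $\operatorname{Ext}(K_*(C),K_{*+1}(D))$. AH-algebras are nuclear and satisfy the UCT.

**Stable uniqueness** ([DE, Theorem 3.8] with [Ka]). *Let $C$ be separable, unital and nuclear, and let $B$ be separable. Let $\alpha,\beta:C\to\mathcal M(B)$ be unital \*-homomorphisms with $(\alpha-\beta)(C)\subset B$, whose class $[\alpha,\beta]\in KK(C,B)$ is zero. Let $\pi$ be a faithful unital representation of $C$ on a separable Hilbert space $H$, with no nonzero compact operator in its range. Then on the Hilbert module $X=B\oplus(H\otimes B)$ there is a norm-continuous path of unitaries $u_s\in1+\mathcal K(X)$, $s\ge0$, with*
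$$u_s\big(\alpha(c)\oplus(\pi(c)\otimes1)\big)u_s^*\to\beta(c)\oplus(\pi(c)\otimes1)\qquad(c\in C).$$

The usual formulation allows any absorbing representation as the added summand, and $(\pi\oplus0)\otimes1$ is absorbing by [Ka]. This gives a path on $X\oplus(\ell^2\otimes B)$, where both representations vanish on the last summand. Taking $c=1$ shows that the path asymptotically commutes with the projection onto $X$. Compression and polar decomposition give the form above.

For nonseparable $D$, we let $KK(C,D)$ be the direct limit over the separable subalgebras of $D$, as in [Sc, CGSTW]. This agrees with Kasparov's group for σ-unital $D$, and it is split exact in $D$.

## 3. The tracial quotient

In §§3–6, $C$, $A$, $\varphi$ and $\psi$ are as in Theorem B. Put
$$\mathcal P=C_b([0,\infty),A),\qquad E=\mathcal P/C_0([0,\infty),A),$$
$$J=\{[f]\in E:\|f(t)\|_2\to0\},\qquad Q=E/J .$$
We regard $A\subset E$ as the constant paths.

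Since $A$ has no finite-dimensional representations, each $N_\tau=\pi_\tau(A)''$ is a von Neumann algebra of type II₁. So is
$$W=\prod_{t\ge0,\ \tau\in T(A)}N_\tau .$$
Let $I$ be the norm-closed ideal of those $x\in W$ with $\sup_\tau\|x_{t,\tau}\|_\tau\to0$ as $t\to\infty$. The map $f\mapsto(\pi_\tau(f(t)))_{t,\tau}$ embeds $Q$ in $W/I$.

**Proposition 1 (transfer).** *Let $P_1,P_2,\dots$ be noncommutative \*-polynomials in $m$ variables with coefficients in $M_d(Q)$. If they have a common zero consisting of contractions in $M_d(W/I)$, then they have one consisting of contractions in $M_d(Q)$.*

*Proof.* The algebra $M_d(A)$ inherits (Γ), so assume $d=1$. Lift the coefficients to $\mathcal P$, and let $P_{j,t}$ be the polynomial obtained by evaluating them at $t$. A *tuple* will mean an $m$-tuple of contractions in $A$. For a tuple $x$, put
$$G_{n,t}(x)=\sum_{j\le n}P_{j,t}(x)^*P_{j,t}(x),\qquad L_n(t,\tau,x)=\tau(G_{n,t}(x)).$$
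The function $L_n$ is continuous and affine in $\tau$. It is continuous in $t$ and $\|\cdot\|_2$-Lipschitz in $x$, in each case uniformly in the other variables.

Lift the given solution to contractions in $W$ and apply Kaplansky's density theorem. We obtain $T_1<T_2<\cdots\to\infty$ such that
$$\text{for each }t\ge T_n\text{ and each }\tau,\text{ some tuple }x\text{ has }L_n(t,\tau,x)<1/n. \tag{2}$$

*Averaging.* Fix $n$, a compact interval $[a,b]$ and tuples $x^1,\dots,x^k$. With $e_i$ from (Γ), form the tuple $z=\sum_ie_ix^ie_i$. Up to arbitrarily small errors in $\|\cdot\|_2$, the $e_i$ are projections with sum $1$ that commute with the given tuples and with the coefficients of $G_{n,t}$. Hence $G_{n,t}(z)\approx\sum_ie_iG_{n,t}(x^i)$. By the trace condition in (Γ), we can therefore arrange
$$L_n(t,\tau,z)\approx\frac1k\sum_iL_n(t,\tau,x^i) \tag{3}$$
to any accuracy, uniformly in $\tau$ and in $t\in[a,b]$. By continuity, only finitely many values of $t$ need to be considered here.

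*Step 1: for $t\ge T_n$, one tuple satisfies (2) for all $\tau$.* By compactness there are $x^1,\dots,x^l$ with $\min_iL_n(t,\tau,x^i)<1/n$ for every $\tau$. So the compact convex set
$$\{(L_n(t,\tau,x^i))_{i}:\tau\in T(A)\}\subset\mathbb R^l$$
misses the orthant $[1/n,\infty)^l$. A strictly separating functional is bounded below on the orthant, so its coefficients $\lambda_i$ are nonnegative. Normalise them to have sum $1$. Then
$$\max_\tau\sum_i\lambda_iL_n(t,\tau,x^i)<1/n .$$
We may take the $\lambda_i$ rational and then, by repeating tuples, equal. Now apply (3).

*Step 2: the tuples with $L_n<\varepsilon$ on $[a,b]\times T(A)$ form a norm path-connected set.* Let $x,y$ be two such tuples. By compactness, both satisfy $L_n\le\varepsilon'$ there for some $\varepsilon'<\varepsilon$. Put
$$z_l=\sum_{i\le l}e_iye_i+\sum_{i>l}e_ixe_i\qquad(0\le l\le k).$$
Given $k$, choose the $e_i$ so that every $z_l$ satisfies $L_n<(\varepsilon+\varepsilon')/2$, using (3). We can also arrange that consecutive terms of $x,z_0,\dots,z_k,y$ are within $3k^{-1/2}$ in $\|\cdot\|_2$, because $z_0\approx x$, $z_k\approx y$ and $\|e_l\|_2\approx k^{-1/2}$. For large $k$, the Lipschitz property gives $L_n<\varepsilon$ along the polygonal path through these terms.

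*Step 3: concatenation.* Choose $T_1=t_0<t_1<\cdots\to\infty$, including all the $T_n$. Take them so closely spaced that $L_n$ varies by less than $1/n$ in $t$ on each $[t_i,t_{i+1}]\subset[T_n,T_{n+1}]$.

For $t_i\in[T_n,T_{n+1})$, Step 1 gives a tuple $x(t_i)$ with $\max_\tau L_n(t_i,\tau,x(t_i))<1/n$. Since $L_n\le L_{n+1}$, both $x(t_i)$ and $x(t_{i+1})$ satisfy $L_n<2/n$ on $[t_i,t_{i+1}]\times T(A)$. Join them by Step 2, and extend constantly to $[0,t_0]$. The resulting continuous path satisfies $\|P_{j,t}(x(t))\|_2\to0$ for every $j$. ∎

**Corollary 2.**

- (a) *Every unitary in $M_d(Q)$ has the form $e^{ih}$ with $h=h^*$. In particular, $K_1(Q)=0$.*
- (b) *$K_0(Q)$ is divisible, and its elements are separated by $T(Q)$.*
- (c) *If (ii) holds, there is $h=h^*\in E$ with $e^{ih}\varphi(c)e^{-ih}-\psi(c)\in J$ for all $c\in C$.*

*Proof.* Projections in $M_d(W/I)$ lift to projections, by the spectral theorem. Unitaries lift to unitaries, since each element $x$ of a finite von Neumann algebra equals $v|x|$ for a unitary $v$.

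(a) By Borel functional calculus, a unitary in $M_d(W/I)$ equals $(1+y)^3$ with $1+y$ unitary and $\|y\|\le1$. By Proposition 1, the same holds in $M_d(Q)$. The spectrum of $1+y$ omits $-1$, so $1+y$ has a logarithm.

(b) In a type II₁ algebra, every projection is a sum of $k$ equivalent projections. So for a projection $p\in M_d(Q)$, the equations
$$\sum_{i\le k}v_iv_i^*=p,\qquad v_i^*v_j=\delta_{ij}v_1^*v_1$$
have a contractive solution in $M_d(W/I)$, and hence in $M_d(Q)$. Thus $[p]=k[v_1^*v_1]$.

Now let $p,q\in M_d(Q)$ be projections that agree on $T(Q)$. Lift them to projections $p',q'\in M_d(W)$, and lift $p-q$ to $a\in M_d(\mathcal P)$. Then $\sup_\tau|\tau(a(t))|\to0$. Indeed, if $t_n\to\infty$ and $\tau_n\in T(A)$, every weak\* cluster point of the states $f\mapsto\tau_n(f(t_n))$ defines a trace on $Q$.

For a central projection $z\in W$, the functional $\tau(z_{t,\tau}\,\cdot)$ restricts to a positive trace on $A$ of norm at most $1$. Since $p'-q'-a\in M_d(I)$, it follows that
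$$\sup_\tau\big|\tau\big((z(p'-q'))_{t,\tau}\big)\big|\to0. \tag{4}$$
The comparison theorem gives a central projection $z$ and a partial isometry $v$ with
$$zp'\le v^*v\le p',\qquad(1-z)q'\le vv^*\le q'.$$
In each coordinate, the projections $q'-vv^*$ and $p'-v^*v$ have the same traces as $z(q'-p')$ and $(1-z)(p'-q')$ respectively. By (4) they lie in $M_d(I)$. So $p\sim q$ in $M_d(W/I)$, and hence in $M_d(Q)$ by Proposition 1.

(c) Fix $\tau\in T(A)$ and put $\mu=\tau\varphi=\tau\psi$. Then $\varphi$ and $\psi$ extend to normal trace-preserving embeddings $\pi_\mu(C)''\to N_\tau$. By (ii), these agree on every normal trace of $N_\tau$. By comparison of projections, they are unitarily equivalent on each finite-dimensional subalgebra. By hyperfiniteness, they are approximately unitarily equivalent in $\|\cdot\|_\tau$.

Let $(c_j)$ be dense in $C$. Choose unitaries $u_{t,\tau}\in N_\tau$ with
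$$\|u_{t,\tau}\varphi(c_j)-\psi(c_j)u_{t,\tau}\|_\tau<1/(1+t)\qquad(j\le t).$$
They define a unitary in $W/I$ that intertwines $\varphi$ and $\psi$. Proposition 1 gives such a unitary in $Q$. Write it as an exponential by (a), and lift the exponent to $E$. ∎

## 4. The $KK$-class vanishes

Assume (i)–(iii). Take $h$ from Corollary 2(c), and put $\varphi'=e^{ih}\varphi(\cdot)e^{-ih}:C\to E$.

**Proposition 3.** *There is a separable C\*-subalgebra $E'\subset E$ containing $\varphi'(C)$ and $\psi(C)$ such that $[\varphi',\psi]=0$ in $KK(C,B)$, where $B=E'\cap J$.*

*Proof.* The mapping torus gives an exact sequence
$$KK(C,Y)\xrightarrow{\mathrm{pr}_*}KK(C,C)\xrightarrow{\varphi_*-\psi_*}KK(C,A).$$
By (i), there is $\sigma\in KK(C,Y)$ with $\mathrm{pr}_*\sigma=1_C$. By (iii), $R\sigma_*=\rho d$ for some $d:K_1(C)\to K_0(A)=K_1(SA)$. By the UCT, $d$ is induced by some $\kappa\in KK(C,SA)$. Replacing $\sigma$ by $\sigma-\iota_*\kappa$, we get
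$$\mathrm{pr}_*\sigma=1_C,\qquad R\sigma_*=0. \tag{5}$$

Let
$$Z=\{g\in C([-1,1],E):g(-1)-g(1)\in J\},\qquad Z_0=\{g\in Z:g(1)=0\}.$$
The extension $0\to Z_0\to Z\xrightarrow{\mathrm{ev}_1}E\to0$ is split by the constant functions. Reduction modulo $J$ maps $Z_0$ onto $SQ$, and the kernel is the cone over $J$. Hence
$$K_0(Z_0)\cong K_1(Q)=0,\qquad K_1(Z_0)\cong K_0(Q).$$

Define a \*-homomorphism $\Lambda:Y\to Z$ by
$$\Lambda(f)(s)=\begin{cases}e^{-ish}f(0)e^{ish},&-1\le s\le0,\\ f(s),&0\le s\le1.\end{cases}$$
Then $\mathrm{ev}_{-1}\Lambda=\varphi'\circ\mathrm{pr}$ and $\mathrm{ev}_1\Lambda=\psi\circ\mathrm{pr}$. Regard $\psi$ as a map into the constant functions in $Z$, and put
$$y=\Lambda_*\sigma-[\psi]\in KK(C,Z).$$
Since $(\mathrm{ev}_1)_*y=0$, split exactness places $y$ in $KK(C,Z_0)$. We claim that $y=0$.

Elements of $Z$ are loops modulo $J$. So each $\tau\in T(Q)$ gives a homomorphism $\Delta_\tau:K_1(Z)\to\mathbb R$. It vanishes on constant functions, and on $K_1(Z_0)\cong K_0(Q)$ it is the pairing with $\tau$. For $x\in K_1(C)$, equations (1) and (5) give
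$$\Delta_\tau(y_*x)=R(\sigma_*x)(\tau|_A)=0.$$
By Corollary 2(b), $y_*x=0$. Thus $y$ induces zero on K-theory, and $K_*(Z_0)$ is divisible.

Represent $y$ in $KK(C,D)$ with $D\subset Z_0$ separable. Separable algebras have countable K-groups. So, after enlarging $D$ countably many times, $y$ induces the zero map into $K_*(D)$ and $K_*(D)$ is divisible. The Ext term of the UCT then vanishes, and $y=0$.

Hence $\Lambda_*\sigma=[\psi]$ in $KK(C,Z')$ for some separable $Z'\subset Z$. Let $E'$ be generated by $\mathrm{ev}_{\pm1}(Z')$ and $\varphi'(C)$, and put $B=E'\cap J$. The pair $(\mathrm{ev}_{-1},\mathrm{ev}_1)$ defines a class $\zeta\in KK(Z',B)$. Writing Kasparov products as compositions, we obtain
$$[\varphi',\psi]=[\varphi',\psi]\circ\mathrm{pr}_*\sigma=\zeta\circ\Lambda_*\sigma=\zeta\circ[\psi]=[\psi,\psi]=0.\qquad∎$$

## 5. Room in the ideal $J$

This is the only place where strict comparison is used.

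**Lemma 4.** *Let $g\in A_+$ be non-invertible, and let $D\subset J$ be a separable C\*-subalgebra. There is $r\in J$ with $gr=0$, $Dr=0$ and $r^*rb=b$ for all $b\in D$.*

*Proof.* Represent a strictly positive element of $D$ by a positive path $f\in\mathcal P$. Put
$$\gamma(t)=\|f(t)\|_2^{1/2}+\frac1{1+t},\qquad e(t)=f(t)\big(f(t)+\gamma(t)\big)^{-1}.$$
Then $\|e(t)\|_2\le\|f(t)\|_2^{1/2}\to0$ and $\|(1-e(t))f(t)\|\le\gamma(t)\to0$. So $e$ is a positive contraction in $J$ that acts as a unit on $D$. It suffices to find $r\in E$ with $r^*r=e$ and $gr=er=0$.

Choose $t_j\uparrow\infty$ so that the norm oscillation of $e$ on $[t_j,t_{j+1}]$ tends to $0$. Put $a_j=e(t_j)$ and $\delta_j=\|a_j\|_2+\|a_{j-1}\|_2$, so that $\delta_j\to0$. Since $A$ is simple and $g$ is not invertible,
$$\eta(\varepsilon):=\min_{\tau\in T(A)}\tau((\varepsilon-g)_+)>0\qquad(\varepsilon>0).$$
Choose $\varepsilon_j\in(0,1]$ tending to $0$ so slowly that $3\delta_j<\varepsilon_j\eta(\varepsilon_j)$ for all large $j$, say for $j\ge j_0$.

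We construct $r_j\in A$ with $r_j^*r_j\le a_j$, starting from $r_j=0$ for $j<j_0$. Given $r_{j-1}$, put
$$k_j=a_j+r_{j-1}r_{j-1}^*,\qquad b_j=(\varepsilon_j-g-k_j)_+ .$$
For every $\tau$ we have $\tau(k_j)\le\delta_j$. Since $\tau(x_+)=\sup_{0\le y\le1}\tau(xy)$ for self-adjoint $x$, it follows that
$$d_\tau(b_j)\ge\tau(b_j)\ge\eta(\varepsilon_j)-\delta_j>2\delta_j/\varepsilon_j\ge d_\tau\big((a_j-\varepsilon_j/2)_+\big).$$
By (C), there is $r_j\in\overline{b_jA}$ with $r_j^*r_j=(a_j-\varepsilon_j)_+$.

We have $(g+k_j-\varepsilon_j)_+r_j=0$, so $r_j^*(g+k_j)r_j\le\varepsilon_j$. Therefore
$$gr_j\to0,\qquad a_jr_j\to0,\qquad r_{j-1}^*r_j\to0,\qquad r_j^*r_j-a_j\to0$$
in norm. The path
$$r\big((1-s)t_j+st_{j+1}\big)=\sqrt{1-s}\;r_j+\sqrt s\;r_{j+1}\qquad(0\le s\le1)$$
defines the required element of $E$. ∎

## 6. Proof of Theorem B

### Sufficiency

Assume (i)–(iii), and take $h$, $\varphi'$ and $B$ from §4. Choose pure states $\omega_1,\omega_2,\dots$ of $C$, each repeated infinitely often, whose GNS representations $(\pi_n,H_n,\xi_n)$ have faithful direct sum $(\pi,H)$. On $X=B\oplus(H\otimes B)$, put
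$$\Phi=\varphi'\oplus(\pi\otimes1),\qquad\Psi=\psi\oplus(\pi\otimes1).$$
By Proposition 3 and stable uniqueness, there is a continuous path of unitaries $u_s=1+k_s$, with $k_s\in\mathcal K(X)$, such that $u_s\Phi(c)-\Psi(c)u_s\to0$ for all $c\in C$.

*Embedding $X$ in $J$.* Let $\mathcal L_n=\{l\in C:\omega_n(l^*l)=0\}$. Since $\omega_n$ is pure, $\ker\omega_n=\mathcal L_n+\mathcal L_n^*$ by Kadison transitivity. Put $g_n=\sum_i2^{-i}l_i^*l_i$, where $(l_i)$ is dense in the unit ball of $\mathcal L_n$. Then $\omega_n(g_n)=0$, so $g_n$ is not invertible. Neither is $\psi(g_n)$, because $\psi$ is injective.

Choose $r_n\in J$ recursively by Lemma 4, with $g=\psi(g_n)$ and with $D$ generated by $B$ and the sets $\psi(C)r_i$, $i<n$. From $\psi(g_n)r_n=0$ we get $\psi(\mathcal L_n)r_n=0$, and so $r_n^*\psi(\ker\omega_n)r_n=0$. Thus, for $b\in B$ and $c\in C$,
$$Br_n=0,\qquad r_i^*\psi(c)r_n=0\ \ (i\ne n),\qquad r_n^*\psi(c)r_nb=\omega_n(c)b. \tag{6}$$
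Also $B\psi(C)r_n=0$, since $B\psi(C)\subset B$. On finite sums, define
$$V\Big(b_0\oplus\sum_i\pi_{n_i}(c_i)\xi_{n_i}\otimes b_i\Big)=b_0+\sum_i\psi(c_i)r_{n_i}b_i .$$
By (6), $V(\xi)^*V(\xi')=\langle\xi,\xi'\rangle$. Hence $V$ is well defined and extends to an isometric module map $X\to J$. Like any such map [BO, §4.6], it induces a \*-homomorphism
$$\Theta:\mathcal K(X)\to J,\qquad\Theta\big(\xi\langle\xi',\cdot\,\rangle\big)=V(\xi)V(\xi')^* .$$

By construction, $V(\Psi(c)\xi)=\psi(c)V(\xi)$. The element $\varphi'(c)-\psi(c)$ lies in $B$ and so annihilates $\psi(C)r_n$. Hence also $V(\Phi(c)\xi)=\varphi'(c)V(\xi)$. For $k\in\mathcal K(X)$, it follows that
$$\Theta(k\Phi(c))=\Theta(k)\varphi'(c),\qquad\Theta(\Psi(c)k)=\psi(c)\Theta(k).$$
Moreover, $\Theta$ is the identity on the corner $\mathcal K(B)=B$, so $\Theta(\Phi(c)-\Psi(c))=\varphi'(c)-\psi(c)$. The unitaries $v_s=1+\Theta(k_s)\in E$ therefore satisfy
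$$v_s\varphi'(c)-\psi(c)v_s=\Theta\big(u_s\Phi(c)-\Psi(c)u_s\big)\to0 .$$
So the path $w_s=v_se^{ih}$ asymptotically conjugates $\varphi$ to $\psi$ in $E$.

*From $E$ to $A$.* Let $(c_j)$ be dense in the unit ball of $C$. For $x$ in $A$ or $E$, put
$$\delta(x)=\|x^*x-1\|+\|xx^*-1\|+\sum_j2^{-j}\|x\varphi(c_j)-\psi(c_j)x\| .$$
Then $\delta(w_s)\to0$. Lift $(w_s)$ to a norm-continuous path $(x_s)$ in $\mathcal P$. For each $s$ we have $\limsup_t\delta(x_s(t))\le\delta(w_s)$. By compactness of $[0,n]$, there are $T_1<T_2<\cdots\to\infty$ with
$$\delta(x_s(t))<\delta(w_s)+1/n\qquad(s\le n,\ t\ge T_n).$$
Let $s(t)$ be the piecewise linear function with $s(T_n)=n-1$. Then $x(t)=x_{s(t)}(t)$ is a continuous path in $A$, and $\delta(x(t))\to0$. For large $t$, the element $x(t)$ is invertible, and $x(t)|x(t)|^{-1}$ is the required unitary path.

### Necessity

This direction holds for any unital codomain with traces. Suppose that $u_t\varphi(c)u_t^*\to\psi(c)$ for all $c$. Clearly (ii) holds.

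Let $(U_t)_{0\le t<1}$ be a unitary path in $M_2(A)$ that runs from $1$ to $u_0\oplus u_0^*$ and then follows a reparametrisation of $u_t\oplus u_0^*$. The formulas
$$\lambda(c)(t)=U_t(\varphi(c)\oplus0)U_t^*\quad(t<1),\qquad\lambda(c)(1)=\psi(c)\oplus0$$
define a \*-homomorphism $\lambda:C\to M_2(Y)$. It is a homotopy from $\varphi\oplus0$ to $\psi\oplus0$, which gives (i). Also, $\lambda_*$ splits $\mathrm{pr}_*$.

For a unitary $z\in M_n(C)$, the value $R\lambda_*[z]$ is the determinant of the path
$$t\mapsto U_t(\varphi(z)\oplus1)U_t^*,\qquad\text{which runs from }\varphi(z)\oplus1\text{ to }\psi(z)\oplus1. \tag{7}$$
By (1), this determinant vanishes on each $[0,t]$ with $t<1$. By continuity, it vanishes on $[0,1]$. This gives (iii). ∎

## 7. Proof of Theorem A

If $A$ is a matrix algebra, then $C$ is finite-dimensional, and (ii) already gives unitary equivalence. So assume that $A$ is infinite-dimensional.

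*The hypotheses of Theorem B.* First let $A$ be separable. We use two basic structural facts about unital simple algebras of tracial rank at most one.

- They have strict comparison of positive elements by traces; see [GLN1, Theorem 9.11]. This is (C).
- They are tracially approximately divisible [L1, Theorem 5.4]. In particular, given a finite set $F$, $\varepsilon>0$ and $N$, there is a finite-dimensional subalgebra $D$ whose summands have size at least $N$, whose unit ball commutes with $F$ up to $\varepsilon$, and which satisfies $\tau(1-1_D)<\varepsilon$ for all $\tau$.

Such a $D$ contains $k\times k$ matrix units $e_{ij}$ with $\tau(1_D-\sum_ie_{ii})\le k/N$. For $a\in F$,
$$\tau(e_{ii}a)\approx\tau(e_{i1}ae_{1i})=\tau(e_{11}a).$$
So for large $N$ and small $\varepsilon$, the $e_{ii}$ witness (Γ).

If $A$ is not separable, the usual closure argument places each countable subset in a separable unital simple subalgebra of tracial rank at most one. Both properties pass to the directed union of these subalgebras: (Γ) by restricting traces, and (C) by taking weak\* limits of traces.

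*The first assertion.* By Theorem B, asymptotic unitary equivalence is equivalent to (i)–(iii). It also implies $\varphi^\ddagger=\psi^\ddagger$, because $\psi(z)\varphi(z)^*$ is then a limit of commutators for each unitary $z\in M_n(C)$.

*The second assertion.* Assume (i), (ii) and $\varphi^\dagger=\psi^\dagger$, and let $f\in M_n(Y)$ be unitary. After enlarging $n$, the unitary $f(0)^*f(1)$ is a product of commutators $xyx^*y^*$. Replacing $x$ and $y$ by $x\oplus x^*$ and $y\oplus1$, we may assume that each $x$ is connected to $1$. By (1), $f(1)$ is then joined to $f(0)$ by a path of determinant zero. So $R[f]$ is the determinant of a loop, and it lies in $\rho(K_0(A))$.

For a splitting $\theta$, the group $G=R\theta(K_1(C))$ is therefore contained in $\rho(K_0(A))$. If $K_1(C)$ or $K_0(A)$ is finitely generated, then $G$ is finitely generated and torsion-free, hence free. So in all three cases, $\rho$ has a homomorphic section over $G$. This gives (iii), and Theorem B applies.

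Conversely, suppose that $\varphi$ and $\psi$ are asymptotically unitarily equivalent. It remains to check that $\varphi^\dagger=\psi^\dagger$. Passing to a subalgebra, we may assume that $A$ is separable. For this point only, we quote a theorem of Ng [Ng], as Lin and Niu do: *in a separable unital simple C\*-algebra of tracial rank at most one, a unitary joined to $1$ by a path with zero determinant for all traces is a finite product of commutators of unitaries.* By (7), this applies to $\varphi(z)^*\psi(z)\oplus1\in M_{2n}(A)$ for every unitary $z\in M_n(C)$. Hence $\varphi^\dagger=\psi^\dagger$. ∎

## References

- [Bl] B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge Univ. Press, 1998.
- [BO] N. Brown, N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, Amer. Math. Soc., 2008.
- [CETWW] J. Castillejos, S. Evington, A. Tikuisis, S. White, W. Winter, Nuclear dimension of simple C\*-algebras, *Invent. Math.* 224 (2021).
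- [CGSTW] J. Carrión, J. Gabe, C. Schafhauser, A. Tikuisis, S. White, Classifying \*-homomorphisms I: Unital simple nuclear C\*-algebras, arXiv:2307.06480.
- [Co] A. Connes, Classification of injective factors, *Ann. of Math.* 104 (1976).
- [DE] M. Dadarlat, S. Eilers, Asymptotic unitary equivalence in KK-theory, *K-Theory* 23 (2001).
- [EK] G. Elliott, D. Kucerovsky, An abstract Voiculescu–Brown–Douglas–Fillmore absorption theorem, *Pacific J. Math.* 198 (2001).
- [GLN1, GLN2] G. Gong, H. Lin, Z. Niu, A classification of finite simple amenable $\mathcal Z$-stable C\*-algebras, I and II, *C. R. Math. Acad. Sci. Soc. R. Can.* 42 (2020); arXiv:1812.11590 and 1909.13382.
- [HS] P. de la Harpe, G. Skandalis, Déterminant associé à une trace sur une algèbre de Banach, *Ann. Inst. Fourier* 34 (1984).
- [HW] S. Hua, S. White, Uniqueness for embeddings of nuclear C\*-algebras into type II₁ factors, arXiv:2601.08779.
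- [Ka] G. Kasparov, Hilbert C\*-modules: theorems of Stinespring and Voiculescu, *J. Operator Theory* 4 (1980).
- [KK] A. Kishimoto, A. Kumjian, The Ext class of an approximately inner automorphism, II, *J. Operator Theory* 46 (2001).
- [KR] E. Kirchberg, M. Rørdam, Central sequence C\*-algebras and tensorial absorption of the Jiang–Su algebra, *J. Reine Angew. Math.* 695 (2014).
- [L1] H. Lin, Simple nuclear C\*-algebras of tracial topological rank one, *J. Funct. Anal.* 251 (2007).
- [L2] H. Lin, Asymptotically unitary equivalence and asymptotically inner automorphisms, *Amer. J. Math.* 131 (2009).
- [L3] H. Lin, Asymptotic unitary equivalence and classification of simple amenable C\*-algebras, *Invent. Math.* 183 (2011).
- [L4] H. Lin, Homomorphisms from AH-algebras, arXiv:1102.4631.
- [L5] H. Lin, On local AH algebras, arXiv:1104.0445.
- [LN] H. Lin, Z. Niu, Asymptotic unitary equivalence in C\*-algebras, arXiv:1206.6610.
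- [MS] H. Matui, Y. Sato, Strict comparison and $\mathcal Z$-absorption of nuclear C\*-algebras, *Acta Math.* 209 (2012).
- [Ng] P. W. Ng, The kernel of the determinant map on certain simple C\*-algebras, *J. Operator Theory* 71 (2014); arXiv:1206.6168.
- [RS] J. Rosenberg, C. Schochet, The Künneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor, *Duke Math. J.* 55 (1987).
- [Sc] C. Schafhauser, Subalgebras of simple AF-algebras, *Ann. of Math.* 192 (2020).
- [Sz] G. Szabó, The uniqueness theorem for Kasparov theory, arXiv:2601.23029.
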